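\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\J}{\mathcal{J}}
\newcommand{\RP}{\mathbb{R}P^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\title{M-curves of degree 9 with three nests:\\ a short proof that one nest is odd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hilbert's sixteenth problem asks which arrangements of ovals occur for real plane
algebraic curves of a given degree. In degree 9, Fiedler-Le Touz\'e showed that if an
$M$-curve has three nests, with $\alpha_1, \alpha_2, \alpha_3$ empty ovals, then some
$\alpha_i$ is odd. We give a short proof of this theorem. The curves with a jump are
handled by one intersection count on a nodal cubic, whose node is placed by the
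pigeonhole principle. The other curves are handled by one of Orevkov's complex
orientation formulas and the maximum principle.
\end{abstract}

\section{Introduction}

\subsection{Real and complex schemes}

Hilbert's sixteenth problem asks, in its first part, how the components of a
non-singular real algebraic curve of degree $m$ can be arranged in $\RP$. There are at
most $(m-1)(m-2)/2+1$ components, and the curves that reach this bound are the
{\em $M$-curves\/}. The answer is known for $m \leq 7$ and, apart from a few cases, for
the $M$-curves of degree 8. Degree 9 is far from settled.

An $M$-curve $C_9$ of degree 9 has a one-sided component $\J$ and 28 {\em ovals\/}. Each
oval bounds a disc, its {\em interior\/}. An oval is {\em empty\/} if it surrounds no
other oval. It is {\em interior\/} if another oval surrounds it, and {\em exterior\/}
otherwise. The isotopy type of the curve is its {\em real scheme\/}. We are concerned
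with the schemes written in Viro's notation as
\begin{equation}\label{scheme}
\langle \J \amalg 1\langle\alpha_1\rangle \amalg 1\langle\alpha_2\rangle \amalg
1\langle\alpha_3\rangle \amalg \beta \rangle .
\end{equation}
Here three exterior ovals $O_1, O_2, O_3$ surround $\alpha_1, \alpha_2, \alpha_3 \geq 1$
empty ovals, and there are $\beta$ exterior empty ovals. As in \cite{flt}, a {\em nest\/}
consists of one $O_i$ and the ovals inside it.

The real part of $C_9$ cuts the complex curve into two conjugate halves, each a sphere
with 29 holes. We fix one half and orient the real part as its boundary. This is the
{\em complex orientation\/}. An oval $Z$ is {\em negative\/} if it is homologous to $2\J$
in the M\"obius band outside $Z$, and {\em positive\/} otherwise. We write
$\eps(Z) = \pm 1$ for its sign, and $\Lambda_\pm$ for the numbers of ovals of each sign.
A pair of ovals, one inside the other, is positive if their signs differ and negative if
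they agree. The numbers of such pairs are $\Pi_\pm$.

\begin{description}
\item[Rokhlin-Mishachev formula \cite{mi, ro}:]
{\em For an $M$-curve of degree 9,}
\[ 2(\Pi_+ - \Pi_-) + (\Lambda_+ - \Lambda_-) = 8. \]
\end{description}

\subsection{Results}

Korchagin's constructions in degree 9 led him to the following statement, see
\cite{ko, flt}.

\begin{conjecture}
If an $M$-curve of degree 9 has real scheme (\ref{scheme}), then at most one of the
$\alpha_i$ is even.
\end{conjecture}

Fiedler-Le Touz\'e obtained the theorem below in \cite{flt}. She later proved the
conjecture for the curves without jump \cite{flt16}.

\begin{theorem}\label{main}
If an $M$-curve of degree 9 has real scheme (\ref{scheme}), then
$\alpha_1, \alpha_2, \alpha_3$ are not all even.
\end{theorem}

The proof in \cite{flt} rests on two inequalities obtained with rational quartics and
their pencils, and on a case-by-case study of pencils of rational cubics. It also uses
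four lemmas on jumps from earlier work, two formulas of Orevkov \cite{or10}, and tables
of complex types. We give a proof without quartics or tables, and with no enumeration of
pencils. Besides Bezout's theorem and the Rokhlin-Mishachev formula, it quotes only the
first of Orevkov's two formulas.

Two observations make this possible.
\begin{itemize}
\item Take one point in each nest and four further points. Some cubic through all seven
has a node at one of the first three, and has the other two on different loops. All the
restrictions on jumps come from this cubic.
\item A counterexample without jump would be an equality case of an inequality of Orevkov
\cite{or21}. In that case at most one $O_i$ can be negative, whereas the formula of
\cite{or10} requires two.
\end{itemize}

The division according to jumps, the triangular ovals and the Cremona transformation are
taken from \cite{flt}. Our Lemmas \ref{conic} and \ref{triangle} and Propositions
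\ref{onejump} and \ref{three} have counterparts there, and all are proved afresh here.
For earlier use of cubics in degree 9, see \cite{flt02}. Lemma \ref{fiedler} is a form of
Fiedler's theorem on pencils of lines \cite{fi}. The differential in Lemma \ref{black} is
the one used in \cite{or21}; for an $M$-curve, the maximum principle can replace the
separating morphisms of that paper.

Theorem \ref{main} is stated for algebraic curves, here as in \cite{flt}. A remark in
\cite{flt} adds that its arguments extend to pseudo-holomorphic curves. Lemma \ref{black}
uses the equation of the curve, and we make no claim about that extension.

\section{First properties}

\subsection{Definitions and a lemma on conics}

Let $C_9$ be an $M$-curve with real scheme (\ref{scheme}). Fix a {\em marked point\/}
inside each of the 25 empty ovals, with no three on a line and no six on a conic. An
empty oval and its marked point carry the same name. Intersections are counted with
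multiplicities. By Bezout's theorem, a line through marked points of two different nests
meets $\J$ once, meets four ovals twice each, and meets nothing else.

The preimage of $\J$ in the sphere $S^2$ is a circle bounding two antipodal discs. Let
$S$ be one of them. We identify $\RP \setminus \J$ with $S$, so that a linear form has a
well-defined sign at each point off $\J$.

A choice of {\em base points\/} is a choice of one marked point $A_i$ inside each $O_i$.
We then use coordinates $(x_1, x_2, x_3)$ in which $A_1, A_2, A_3 \in S$ are the basis
vectors. The line $x_i = 0$ misses $O_i$, so $x_i > 0$ on $O_i$ and inside it.

\begin{definition}
Let $B, C$ be marked points inside $O_i$. A line {\em separates\/} $B$ from $C$ if its
equation has opposite signs at $B$ and $C$. The triple $(B, D, C)$ is a {\em jump in
$O_i$\/} if $D$ is a marked point outside $O_i$ and, for some marked point $A \neq D$ of
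another nest, the line $(AD)$ separates $B$ from $C$.
\end{definition}

A separating line meets every path from $B$ to $C$ inside $O_i$.

\begin{lemma}\label{conic}
Let $A_1, A_2$ be any marked points inside $O_1, O_2$, and let $B, C$ be marked points
inside $O_3$. For a fifth marked point $X$, let $Q_X$ be the conic through
$A_1, A_2, B, C, X$.
\begin{enumerate}
\item The points $B$ and $C$ lie on the same branch of $Q_X \setminus \{A_1, A_2\}$.
\item The line $(A_1X)$ separates $B$ from $C$ if and only if $(A_2X)$ does.
\item If $(B, D, C)$ is a jump, then $D$ is exterior, both $(A_1D)$ and $(A_2D)$ separate
$B$ from $C$, and $Q_D$ misses $\J$.
\end{enumerate}
\end{lemma}

{\em Proof\/}
In the chart $x_3 = 1$, the conic $Q_X$ is a hyperbola with asymptotes parallel to the
axes. It has at least 14 points on $O_1$, $O_2$ and the five empty ovals. So if it cuts
$O_3$ four times, it misses $\J$.

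1. Suppose that $B$ and $C$ lie on different branches. Each branch cuts $O_3$ twice, so
$Q_X$ misses $\J$. An arc of $Q_X$ from $B$ to $C$ is then a path in $S$ that crosses
$x_3 = 0$ exactly once. But $x_3 > 0$ at both ends.

2. Both affine coordinates are injective on the hyperbola. Hence each of the two
conditions says that $X$ lies on the bounded arc $BC$.

3. Say the point $A$ of the definition is inside $O_1$. The line $(AD)$ meets $O_3$, so
$D$ is not inside $O_2$. By part 2, $(A_2D)$ separates $B$ from $C$, so $D$ is not inside
$O_1$ either. By part 2 again, $(A_1D)$ separates $B$ from $C$. Finally $D$ lies on the
bounded arc $BC$, so $Q_D$ cuts $O_3$ four times. $\Box$

\subsection{Complex orientations}

Orient $S^2$ so that the boundary orientation of $S$ is the complex orientation of $\J$.
The positive ovals are then those that run clockwise in $S$. Let $\delta_i$ be the sum of
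the signs of the ovals inside $O_i$. Then
\begin{equation}\label{pi}
\Pi_+ - \Pi_- = -\sum_{i=1}^3 \eps(O_i)\,\delta_i .
\end{equation}

We need Fiedler's theorem for singular curves too. Let $\Gamma$ be a real plane curve
with normalization $C_9$, whose singular points, if any, are real with smooth real
branches. Its {\em circuits\/} are the images of the oriented real components of $C_9$.

\begin{lemma}\label{fiedler}
Let a real line $\ell$ meet $\Gamma$ at $\deg \Gamma$ distinct real points. Suppose that
each circuit either is an embedded circle missing $\ell$, or is cut by $\ell$ into at
most two embedded arcs. Then, among the circuits missing $\ell$, as many run clockwise as
anticlockwise in the plane $\RP \setminus \ell$.
\end{lemma}

{\em Proof\/}
Take generic affine coordinates $(x, y)$ in this plane. Consider the non-real points of
the chosen half at which $x$ is real. They form arcs on which $x$ is monotone. Moreover
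$x$ is bounded on them, since the real lines near $\ell$ meet $\Gamma$ only at real
points. So these arcs join the real points of vertical tangency in pairs, each pair
consisting of a local maximum and a local minimum of $x$.

Along such an arc, $\operatorname{Im} y$ does not vanish. Near an endpoint, it is
positive exactly when the complex orientation at that endpoint is upward. Thus the real
curve has the same direction at both endpoints, so it turns left at one and right at the
other. Hence the total rotation of the tangent along all circuits is zero.

The unit tangent extends continuously across $\ell$, so the rotation along each circuit
is a multiple of $2\pi$. An embedded arc whose ends go to infinity in different
directions turns by less than $\pi$ in absolute value, as one sees by closing it with an
arc of a large circle. So the circuits meeting $\ell$ contribute 0. Each of the others
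contributes $\pm 2\pi$. $\Box$

\medskip
Let $n = 0$ be a line through marked points of two different nests. The antipodal map
reverses the orientation of $S^2$, so Lemma \ref{fiedler} gives
\begin{equation}\label{balance}
\sum_Z \eps(Z) \sgn n(Z) = 0,
\end{equation}
where $Z$ runs over the ovals that miss the line.

\begin{lemma}\label{alternate}
Let $j \neq i$, and order the marked points inside $O_i$ by the value of $x_j/x_i$. If
two consecutive ones $B, C$ have the same sign, then there is a jump $(B, D, C)$ such
that the value at $D$ lies between the values at $B$ and $C$.
\end{lemma}

{\em Proof\/}
Let $b < c$ be the values at $B$ and $C$. Subtract (\ref{balance}) for $x_j - cx_i$ from
(\ref{balance}) for $x_j - bx_i$. The terms of $O_j$ and $A_j$ cancel, while $B$ and $C$
leave $\eps(B) + \eps(C) \neq 0$. So the two forms have opposite signs at some other
marked point $D$. Its value lies between $b$ and $c$, and therefore $D$ is outside $O_i$.
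The line joining $D$ to the third base point separates $B$ from $C$. $\Box$

\medskip
Each great circle $x_i = 0$ meets $S$ in a half-circle, which contains the short arc
$A_jA_k$. Hence $S$ contains the positive octant $T_0$ and misses the negative one, and
$\partial S$ crosses each of the other six octants in one arc. For $i = 1, 2, 3$, let
$T_i$ be the part of $S$ where $x_i$ is positive and the other two coordinates are
negative. It is a triangle with vertex $A_i$ and opposite side on $\J$.

For each of the 22 non-base marked points $Z$, define $\tau(Z)$ by
\[ \sgn x_1(Z) + \sgn x_2(Z) + \sgn x_3(Z) = 1 + 2\tau(Z). \]
Thus $\tau = 1$ in $T_0$, $\tau = -1$ in $T_1 \cup T_2 \cup T_3$, and $\tau = 0$
elsewhere. Call $Z$ {\em triangular\/} if $\tau(Z) \neq 0$, and put
$\lambda = \sum_Z \eps(Z)\tau(Z)$.

\begin{lemma}\label{triangle}
For any base points, $\Pi_+ - \Pi_- = 4 + \lambda$.
\end{lemma}

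{\em Proof\/}
Adding the identities (\ref{balance}) for $x_1$, $x_2$ and $x_3$ gives
$\Lambda_+ - \Lambda_- + 2\lambda = 0$. Substitute this in the Rokhlin-Mishachev formula.
$\Box$

\section{Cremona transformation}

Let $cr(x_1, x_2, x_3) = (1/x_1, 1/x_2, 1/x_3)$, and let $a_1, a_2, a_3$ be the vertices
of the coordinate triangle in the target. The map $cr$ contracts the line $(A_jA_k)$ to
$a_i$ and blows up $A_i$ into the line $(a_ja_k)$. It maps each open octant of the sphere
to itself. It preserves orientation there, being $-\mathrm{id}$ in the coordinates
$\log|x_1/x_3|$, $\log|x_2/x_3|$. The non-base marked points keep their names after $cr$.
No three among them and the $a_i$ are collinear.

The image of $C_9$ is a curve $C_{18}$ of degree 18. Its only singular points are the
$a_i$, each with nine smooth real branches. The circuit $\mathcal{O} = cr(\J)$ is an
embedded circle, which meets the coordinate lines only at the $a_i$.

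The set $cr(T_0)$ is the positive octant, and we denote its closed sides by $[a_ja_k]$.
The set $-cr(T_i)$ is a digon, bounded by $[a_ja_k]$ and an arc of $\mathcal{O}$. So the
closures of these four pieces form a lift to $S^2$ of a closed disc $\Omega$ bounded by
$\mathcal{O}$. A marked point $Z$ lies in $\Omega$ exactly when it is triangular, and
$\tau(Z)\,cr(Z)$ then lies in this lift.

\subsection{Auxiliary lines}

\begin{lemma}\label{balance2}
After $cr$, let $n = 0$ be a line through two non-base marked points, at least one of
them triangular. Then, with $\sgn 0 = 0$,
\[ \sum_Z \eps(Z) \sgn n(cr(Z)) = 0, \]
where $Z$ runs over the non-base marked points.
\end{lemma}

{\em Proof\/}
The preimage of the line is a conic through five marked points, so it cuts eight ovals of
$C_9$. The line also cuts $\mathcal{O}$. It therefore meets $C_{18}$ at 18 distinct real
points, two on each of nine circuits.

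The only non-embedded circuits are the images of the ovals $Y = A_i$ or $O_i$. Their
double points come from the pairs $Y \cap (A_iA_j)$, $j \neq i$. Inside $Y$, the conic
and the line $(A_iA_j)$ are two chords that cross exactly once, at the point $A_i$. So
the conic separates each such pair on $Y$, and both arcs of $cr(Y)$ are embedded. Now
apply Lemma \ref{fiedler}. $\Box$

\subsection{An auxiliary cubic}

A real cubic with a non-isolated node consists of two {\em loops\/} joined at the node.

\begin{lemma}\label{cubic}
Let $X_1, \dots, X_4$ be distinct non-base marked points. There is an irreducible real
cubic $K$ through them that has a non-isolated node at one base point, and passes through
the other two base points on different loops. Its image $cr(K)$ is a smooth conic that
contains exactly one of the $a_i$ and meets all three sides $[a_ja_k]$.
\end{lemma}

{\em Proof\/}
After $cr$, no six of the points $a_1, a_2, a_3, X_1, \dots, X_4$ lie on a conic. Indeed,
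its preimage would be a line through three marked points or a conic through six. The real
quadratic forms $q$ vanishing at $X_1, \dots, X_4$ make up a vector space of dimension 2.
So they all satisfy a relation
\[ c_1\,q(a_1) + c_2\,q(a_2) + c_3\,q(a_3) = 0 . \]
No $c_i$ is zero, since no $q \neq 0$ vanishes at two vertices. Two of the coefficients,
say $c_j$ and $c_k$, have the same sign. Take $q \neq 0$ vanishing at the third vertex
$a_i$. Then $q(a_j)q(a_k) < 0$.

The conic $q = 0$ is smooth, passes through $a_i$, and crosses each of the two segments
of the line $(a_ja_k)$ between $a_j$ and $a_k$. Its preimage $K$ is a cubic through $A_j$
and $A_k$ with a node at $A_i$. The two tangents at the node are real, and they separate
$(A_iA_j)$ from $(A_iA_k)$ in the pencil of lines through $A_i$. This pencil parametrizes
$K$, so $A_j$ and $A_k$ lie on different loops. $\Box$

\medskip
Parametrize $K$ by a circle. A {\em passage\/} is a maximal interval of the circle that
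is mapped into the interior of one of $O_1, O_2, O_3$. The cubic visits the base points
in the cyclic order $A_i, A_j, A_i, A_k$. These visits lie in four distinct passages, the
{\em base passages\/}.

\begin{lemma}\label{count}
Let $K$ be as in Lemma \ref{cubic}.
\begin{enumerate}
\item $K$ has at most one non-base passage. If it has one, it meets $\J$ only once.
\item If $(A_m, D, C)$ is a jump and $C, D$ are among $X_1, \dots, X_4$, then $C$ lies on
a non-base passage.
\end{enumerate}
\end{lemma}

{\em Proof\/}
1. The cubic goes through seven marked points, one of them twice. This gives 16
intersections with the empty ovals. Each passage gives two more, and $K$ meets $\J$
because its degree is odd. With $p$ passages and $r \geq 1$ points on $\J$, Bezout's
theorem gives $16 + 2p + r \leq 27$.

2. Say $m = 3$, and suppose that an arc $\gamma$ of a passage joins $A_3$ to $C$. By
Lemma \ref{conic}(3), $\gamma$ crosses $(A_1D)$ and $(A_2D)$ at points $P_1$ and $P_2$
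inside $O_3$. For $s = 1, 2$, the line $(A_sD)$ then meets $K$ at the three distinct
points $A_s, D, P_s$. So these are its only intersections with $K$, and they are simple.
In particular the node is $A_3$.

The loop containing $\gamma$ passes through $P_1$, $P_2$ and exactly one of $A_1, A_2$.
Whether or not it contains $D$, its numbers of crossings with the two lines differ by
one. This is impossible, since a closed curve has the same intersection number modulo 2
with every line. $\Box$

\section{$M$-curves with a jump}

\begin{proposition}\label{onejump}
If $C_9$ has a jump in $O_3$, then it has none in $O_1$ or $O_2$, and
$|\delta_3| \leq 2$.
\end{proposition}

{\em Proof\/}
Suppose there is also a jump in, say, $O_2$. Choose the base points so that the two jumps
are $(A_2, D_2, C_2)$ and $(A_3, D_3, C_3)$. The ovals $D_2$ and $D_3$ are exterior. They
are distinct, since otherwise the line $(A_1D_2)$ would cut five ovals. Take the cubic
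$K$ through $C_2, D_2, C_3, D_3$. By Lemma \ref{count}(2), it has a non-base passage in
$O_2$ and another in $O_3$. This contradicts Lemma \ref{count}(1).

Suppose that $|\delta_3| \geq 3$. In the order given by $x_1/x_3$, the signs inside $O_3$
then fail to alternate at least twice. Lemma \ref{alternate} gives jumps $(B, D, C)$ and
$(B', D', C')$ with
\[ B < D < C \leq B' < D' < C' . \]
Take $C$ as the new base point $A_3$, and take the cubic $K$ through $B, D, D', C'$. Both
$(A_3, D, B)$ and $(A_3, D', C')$ are jumps. By Lemma \ref{count}, $B$ and $C'$ lie on one
and the same non-base passage.

The line $(A_2A_3)$ separates $B$ from $C'$, and so does $(A_1A_3)$ by Lemma
\ref{conic}(2). The passage therefore meets both lines. But one of them joins the node to
another base point, and so meets $K$ only at base points. This is a contradiction. $\Box$

\begin{proposition}\label{three}
If $C_9$ has a jump, then $\Pi_+ - \Pi_- \geq 3$.
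\end{proposition}

{\em Proof\/}
We may assume that the jump is $(A_3, D, C)$. By Lemma \ref{triangle}, it suffices to show
that $|\lambda| \leq 1$.

Perform $cr$. The line $(CD) = cr(Q_D)$ misses $\mathcal{O}$ by Lemma \ref{conic}(3), so
it misses $\Omega$. In particular, $C$ and $D$ are not triangular. Let $n_0$ be an
equation of this line that is positive on our lift of $\Omega$. Then
$\sgn n_0(cr(E)) = \tau(E)$ for every triangular $E$. Let $n_1 = 0$ be another line
through $C$, and put $z = n_1/n_0$. The function $z$ is finite on $\Omega$, and
$z(D) = \infty$. Order the remaining 20 non-base marked points by $z$.

We claim that the triangular points are consecutive in this order. Suppose instead that a
non-triangular point $H$ lies between two of them.

First, the line $(CH)$ misses $[a_1a_2]$. Otherwise, the hyperbola $Q_H$ through
$A_1, A_2, A_3, C, H$ would have positive slope at the origin $A_3$ of the chart
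$x_3 = 1$. Its branch through the origin would lie in $x_1x_2 \geq 0$. This branch
contains $C$ by Lemma \ref{conic}(1), so $C$ would be triangular.

Changing the sign of $n_1$ if necessary, we thus have $z > z(H)$ on $[a_1a_2]$. Choose a
triangular $E$ with $z(E) < z(H)$, and take the cubic $K$ through $C, D, E, H$. By Lemma
\ref{count}, $K$ meets $\J$ only once. The conic $cr(K)$ contains a point $P$ of
$[a_1a_2]$. It passes through $C$, so it is parametrized by $z$, and it visits in cyclic
order
\[ D \notin \Omega, \qquad E \in \Omega \setminus \mathcal{O}, \qquad
H \notin \Omega, \qquad P \in \Omega . \]
It therefore meets $\mathcal{O}$ in at least three distinct points, of which at most one
is a vertex $a_i$. So $K$ meets $\J$ at least twice. This contradiction proves the claim.

Now let $E, E'$ be consecutive triangular points. Apply Lemma \ref{balance2} to the forms
$n_1 - z(E)n_0$ and $n_1 - z(E')n_0$, and subtract. By the claim, all terms cancel except
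those of $E$ and $E'$. This leaves
\[ \eps(E)\tau(E) + \eps(E')\tau(E') = 0 . \]
So the non-zero terms of $\lambda$ alternate, and $|\lambda| \leq 1$. $\Box$

\section{Complex orientations again}

\subsection{Orevkov's formula}

We state the first formula of \cite{or10} in the case of three nests and an exterior
empty oval in degree 9. Its general form is also recalled in \cite[Section 5.1]{flt}.

\begin{description}
\item[Orevkov's formula:]
{\em Let $A_1, A_2, A_3$ be base points and $A_4$ an exterior empty oval. Suppose that
every real conic through the four points meets the union of $\J$, $O_1, O_2, O_3$ and
$A_1, \dots, A_4$ at least 16 times. Suppose that $A_l$ lies in the principal triangle of
the other three points; that is, $A_l \in S$ is a positive linear combination of them.
Let $I$ be the set of $i \in \{1, 2, 3\}$ such that either $i \neq l$ and $O_i$ is
positive, or $i = l$ and $O_i$ is negative. Then}
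\[ \sum_{i \in I} \bigl(1 + \eps(O_i)\,\delta_i\bigr) = 0 . \]
\end{description}

\begin{proposition}\label{atleast}
If $C_9$ has no jump and all the $\alpha_i$ are even, then
$\delta_1 = \delta_2 = \delta_3 = 0$ and at least two of the $O_i$ are negative.
\end{proposition}

{\em Proof\/}
By Lemma \ref{alternate}, the signs inside $O_i$ alternate in each of the orders
$x_j/x_i$. So $\delta_i = 0$, and $\lambda = -4$ by (\ref{pi}) and Lemma \ref{triangle}.

Inside $O_i$ we have $2\tau = \sgn x_j + \sgn x_k$. In the order $x_j/x_i$, the signs on
either side of $A_i$ add up to $0$ or $-\eps(A_i)$. Hence
$|\sum \eps(Z) \sgn x_j(Z)| \leq 1$, where $Z$ runs over the marked points inside $O_i$.
The same holds for $x_k$. Each nest thus contributes at most 1 in absolute value to
$\lambda$. So some exterior empty oval $A_4$ is triangular.

If $A_4 \in T_0$, then $A_4$ is a positive combination of $A_1, A_2, A_3$. If
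$A_4 \in T_l$ with $l \geq 1$, then $A_l$ is a positive combination of the other three
points. A conic missing $\J$ is a convex curve in $S$, so it cannot contain four points in
this position. Every conic through them therefore meets $\J$ at least twice, and it meets
the seven ovals at least 14 times.

Orevkov's formula now says that $I$ is empty. So $O_i$ is negative for all $i \neq l$.
$\Box$

\subsection{A holomorphic differential}

Call an oval {\em black\/} if it is exterior and negative, or interior and positive.

\begin{lemma}\label{black}
No real cubic meets all the black ovals.
\end{lemma}

{\em Proof\/}
Let $F = 0$ be an equation of $C_9$, with $F > 0$ on the part of $S$ outside all ovals.
The boundary orientation of $\{F > 0\} \subset S^2$ agrees with the complex orientation
on $\J$. In $S$, it is clockwise on the exterior ovals and anticlockwise on the interior
ones. So the two orientations differ exactly on the black ovals.

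Let $G = 0$ be a real cubic. Since $\deg G^2 = 9 - 3$, the form written in an affine chart
as $\omega = \pm G^2\,dx/F_y$ is a non-zero holomorphic differential on $C_9$. At a real
point $p \in S^2$ of the curve, its value on a tangent vector $\xi$ is
\[ \omega(\xi) = G(p)^2 \det\bigl(p, \xi, \nabla F(p)\bigr) \big/ |\nabla F(p)|^2 . \]
We choose the sign so that $\omega \geq 0$ for the boundary orientation of $\{F > 0\}$.

The chosen half of $C_9$ is a sphere with holes, and $\omega$ is real along its boundary.
So all periods of $\omega$ on this half are real. Hence
$u = \operatorname{Im} \int \omega$ is a single-valued, non-constant harmonic function on
the half, constant on each boundary circle. It attains its maximum along a whole boundary
circle $Y$.

At any point of $Y$, take a local coordinate $t$ in which the half is
$\operatorname{Im} t \geq 0$. Write $\int_0^t \omega = ct^\nu + \cdots$, with $c$ real and
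non-zero. The imaginary part of this function is non-positive for
$\operatorname{Im} t \geq 0$. This forces $\nu = 1$ and $c < 0$. So $\omega$ is strictly
negative all along $Y$ for the complex orientation. Therefore $Y$ is a black oval on which
$G$ has no zero. $\Box$

\medskip
A cubic can be drawn through any nine points, so there are at least ten black ovals. This
is the second inequality of \cite[Theorem 1.1]{or21} for our curves. The next statement
examines a case of equality.

\begin{proposition}\label{atmost}
If $\delta_1 = \delta_2 = \delta_3 = 0$, then at most one of the $O_i$ is negative.
\end{proposition}

{\em Proof\/}
By (\ref{pi}) and the Rokhlin-Mishachev formula, $\Lambda_+ - \Lambda_- = 8$, so
$\Lambda_- = 10$. The positive and the negative interior ovals are equal in number, so
there are exactly ten black ovals.

Suppose that $O_1$ and $O_2$ are negative, hence black. Choose a point on each of the
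other eight black ovals. Since $\alpha_i \geq 1$ and $\delta_i = 0$, some of these points
lie inside $O_1$ and some inside $O_2$. The real cubics through the eight points form a
projective space of positive dimension. For $i = 1, 2$, let $U_i$ be the open subset of
those that miss $O_i$.

Neither $U_i$ is the whole space, since we may impose a ninth point on $O_i$. Moreover
$U_1$ and $U_2$ are disjoint. Indeed, take the line joining a chosen point inside $O_1$ to
one inside $O_2$. A cubic of $U_i$ meets this line a positive even number of times inside
$O_i$. A cubic of $U_1 \cap U_2$ would thus meet it four times without containing it.

The space is connected, so some cubic lies in neither $U_1$ nor $U_2$. It meets all ten
black ovals, contrary to Lemma \ref{black}. $\Box$

\subsection{Proof of Theorem \ref{main}}

Suppose that all three $\alpha_i$ are even.

If $C_9$ has a jump, say in $O_3$, then Proposition \ref{onejump} and Lemma
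\ref{alternate} give $\delta_1 = \delta_2 = 0$ and $|\delta_3| \leq 2$. By (\ref{pi}),
$\Pi_+ - \Pi_- \leq 2$. This contradicts Proposition \ref{three}.

If $C_9$ has no jump, Propositions \ref{atleast} and \ref{atmost} contradict each other.
$\Box$

\end{document}
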